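\documentclass[11pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\renewcommand{\emph}{\textbf}
\DeclareMathOperator{\Hex}{Hex}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}[1]{\mathbb{K}(#1)}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{theos}{Theorem}

\title{Clique dynamics of locally cyclic graphs with $\chi\in\{0,1\}$ and of locally $6$-large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the clique graph operator $k$ diverges on every locally cyclic graph that triangulates the torus, the Klein bottle, or the projective plane, whatever its vertex degrees. For all surfaces except the sphere, this proves the conjecture that non-negative Euler characteristic forces divergence. The main tool applies to every finite $k$-convergent graph: the universal cover of one of its iterated clique graphs retracts equivariantly onto a Helly graph.

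We also extend the known classification of locally cyclic graphs with minimum degree $\delta\geq6$ to all dimensions. A finite graph whose neighbourhoods contain no induced cycles of length $4$ or $5$ is $k$-convergent if and only if its triangular complex has a hyperbolic fundamental group. A version for infinite graphs answers a question of Limbach and Winter.
\end{abstract}

\section{Introduction}

A \emph{clique} of a graph $G$ is a maximal set of pairwise adjacent vertices, and the \emph{clique graph} $kG$ is the intersection graph of the cliques. We call $G$ \emph{$k$-convergent} if two of the graphs $G,kG,k^2G,\dots$ are isomorphic, and \emph{$k$-divergent} otherwise. A graph is \emph{locally cyclic} if each open neighbourhood induces a cycle. If such a graph is finite and connected with minimum degree $\delta\geq4$, its triangles form a closed surface of Euler characteristic
\[
\chi(G)=\frac16\sum_{v\in V(G)}(6-\deg v).
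\]

In 1973, Escalante \cite{Esc} recorded the divergence of the octahedron, and in 2003, Piza\~na \cite{Piz} proved that of the icosahedron. Larri\'on and Neumann-Lara \cite{LN} showed that finite $6$-regular locally cyclic graphs are $k$-divergent. Together with Piza\~na, they proved convergence for finite graphs whose neighbourhoods have girth at least $7$ \cite{LNP02}, found a $k$-divergent locally cyclic graph on every closed surface \cite{LNP06}, and found a $k$-convergent one on every closed surface with $\chi<0$ \cite{LNP03}. In 2021, Baumeister and Limbach \cite{BL} showed that a finite locally cyclic graph with $\delta\geq6$ is $k$-divergent exactly if it is $6$-regular, that is, exactly if $\chi=0$. Limbach and Winter \cite{LW24} closed a gap in the covering argument of \cite{BL} and extended the classification to infinite graphs.

Two problems remained. Firstly, it has been conjectured that every finite locally cyclic graph with $\delta\geq4$ and $\chi\geq0$ is $k$-divergent, see \cite[Section~1]{LW24}. The explicit description of iterated clique graphs used in \cite{BL,LW24} is not available once degrees below $6$ occur. We prove the conjecture for the torus, the Klein bottle, and the projective plane. For the sphere we obtain it only in the presence of an antipodal symmetry. Secondly, Limbach and Winter \cite[Question~1.4]{LW25} asked whether convergence and divergence pass to triangular covers when all neighbourhoods have girth at least $6$ and minimum degree at least $2$. We show that they do.

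All graphs in this paper are simple, connected, and locally finite. Standard notation is collected in Appendix~\ref{App_Def}.

\section{Overview and basic concepts}

Our main result removes the hypothesis $\delta\geq6$ from the divergence statement of \cite{BL,LN}.

\begin{theos}[Main result]
Let $G$ be a finite locally cyclic graph with $\delta\geq4$. If $\chi(G)\in\{0,1\}$, then $G$ is $k$-divergent.
\end{theos}

\noindent Thus, average degree $6$ already implies divergence. In view of \cite{LNP03}, a closed surface other than the sphere carries a $k$-convergent locally cyclic graph if and only if its Euler characteristic is negative.

Our second theorem keeps both directions of the classification and drops the assumption that $G$ is a surface. Following \cite{JS}, we call a graph \emph{locally $6$-large} if no open neighbourhood contains an induced cycle of length $4$ or $5$. The triangular-shaped graphs $\Delta_m$ are recalled in Subsection~\ref{Sub_Hex}.

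\begin{theos}[Main Theorem for Locally $6$-Large Graphs]
Let $G$ be locally $6$-large with universal cover $X$.
\begin{enumerate}
\item If every $\Delta_m$ embeds isometrically into $X$, then $G$ is $k$-divergent.
\item If $\Delta_m$ does not embed isometrically into $X$, then $k^nG$ is clique-Helly for all $n\geq m+1$. In this case, $G$ is $k$-convergent if it is finite, and also if all its open neighbourhoods have girth at least $6$ and minimum degree at least $2$.
\item If $G$ is finite, it is $k$-convergent if and only if $\pi_1(G)$ is a hyperbolic group.
\end{enumerate}
\end{theos}

\noindent For locally cyclic graphs with $\delta\geq6$, the third statement is the main result of \cite{BL}. The first two give the criterion of \cite{LW24}, with isometric subgraphs in place of subgraphs. The proofs rest on three observations:
\begin{enumerate}
\item Each failure of the Helly property among the cliques of a graph is repaired two iterations later. Hence, a direct limit of the even iterates of a finite $k$-convergent graph is clique-Helly. Section~\ref{Sect_Retract} makes this precise and settles the projective plane.
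\item Two transversal walks in a planar graph share a vertex. A doubly periodic Helly graph, in contrast, contains transversal geodesics that pass each other like the two diagonals of a square. In Section~\ref{Sect_Torus}, we move such geodesics from an iterated clique graph back to the plane, which settles the torus and the Klein bottle.
\item For the universal cover $X$ of a locally $6$-large graph, the vertices of $k^nX$ are the maximal sets of diameter at most $n$. We prove this in Section~\ref{Sect_Bodies} and deduce the second theorem in Section~\ref{Sect_Dynamics}.
\end{enumerate}

\subsection{Review: Coverings}

The \emph{triangular complex} $\K{G}$ consists of the vertices, edges, and triangles of $G$. We write $\pi_1(G)$ for its fundamental group and call $G$ \emph{triangularly simply connected} if this group is trivial. The \emph{universal cover} of $G$ is the $1$-skeleton of the universal cover of $\K{G}$.

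A group $\Gamma$ acts on a graph with \emph{displacement at least $r$} if $d(x,\gamma x)\geq r$ for all vertices $x$ and all $\gamma\neq1$. For $r=4$, the quotient map restricts to isomorphisms between closed neighbourhoods. Then, every complete set of the quotient lifts to a complete set, uniquely up to $\Gamma$. In particular, this applies to the action of $\pi_1(G)$ on the universal cover, whose quotient is $G$. The next lemma is essentially contained in \cite{LN}.

\begin{lem}\label{Lem_Cover}
Let $\Gamma$ act on $X$ with displacement at least $r\geq2$. Then, $\Gamma$ acts on $kX$ with displacement at least $r$. If $r\geq4$, we have $(kX)/\Gamma\cong k(X/\Gamma)$.
\end{lem}
\begin{proof}
This is proven in Appendix~\ref{App_Proofs}.
\end{proof}

\begin{theo}[{\cite[Appendix~A]{LW24}}]\label{Thm_SC}
If $X$ is triangularly simply connected, so is $kX$.
\end{theo}

\noindent Consequently, if $X$ is the universal cover of $G$, then $k^nX$ is the universal cover of $k^nG\cong(k^nX)/\pi_1(G)$.

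\subsection{Review: Helly Graphs}

A graph is \emph{clique-Helly} if every family of pairwise intersecting cliques has a common vertex. It is a \emph{Helly graph} if the same holds for balls. We use a theorem of Escalante and the local-to-global theorem of Chalopin, Chepoi, Hirai, and Osajda.

\begin{theo}[{\cite{Esc}; for infinite graphs see \cite[Section~3]{LW25}}]\label{Thm_Esc}
If $H$ is clique-Helly, so is $kH$. Moreover, $k^2H$ is isomorphic to the induced subgraph of $H$ obtained by keeping one vertex for each inclusion-maximal closed neighbourhood. In particular, finite clique-Helly graphs are $k$-convergent.
\end{theo}

\begin{theo}[{\cite[Theorem~3.8]{CCHO}}]\label{Thm_CCHO}
Every triangularly simply connected clique-Helly graph is a Helly graph.
\end{theo}

\subsection{Hexagonal Grid}\label{Sub_Hex}

As in \cite{BL}, let $\Hex_m$ be the graph on $\{x\in\Z^3\mid x_1+x_2+x_3=m\}$ in which $x$ and $y$ are adjacent if $\max_i|x_i-y_i|=1$. For $m\geq0$, the vertices with non-negative coordinates induce the \emph{triangular-shaped graph} $\Delta_m$. In both graphs, $d(x,y)=\max_i|x_i-y_i|$.

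\section{Helly Retracts}\label{Sect_Retract}

Let $\Gamma$ act on a graph $X$ with displacement at least $2$. By Lemma~\ref{Lem_Cover}, it acts freely on the vertices of every $k^nX$. The cliques through a vertex $x$ of $k^{2i}X$ intersect pairwise, so we can choose a vertex $s(x)$ of $k^{2i+2}X$ with
\begin{equation}\label{Eq_Star}
Q\in s(x)\quad\text{for every clique $Q$ of $k^{2i}X$ containing $x$.}
\end{equation}
We make this choice for one vertex of each orbit and extend it equivariantly. If $x\simeq y$, some clique contains both vertices, and thus $s(x)\simeq s(y)$. Hence, the \emph{star maps} $s\colon k^{2i}X\to k^{2i+2}X$ and their compositions $s^n\colon X\to k^{2n}X$ are equivariant and non-expansive.

\begin{theo}\label{Thm_Retract}
Let $\Gamma$ act on a triangularly simply connected graph $X$ with displacement at least $2$. Suppose that, for some $M$, every $k^nX$ has maximum degree at most $M$ and at most $M$ vertex orbits. Then, for some $n$, the graph $k^{2n}X$ retracts equivariantly onto a $\Gamma$-invariant induced subgraph $Y$ which is a Helly graph and contains $s^n(X)$.
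\end{theo}
\begin{proof}
Let $L$ be the direct limit of $X\to k^2X\to k^4X\to\cdots$. Its vertices are the classes of vertices of the graphs $k^{2i}X$, where two vertices are identified if their images under the star maps eventually coincide. Two classes satisfy $y\simeq y'$ if they have representatives $x\simeq x'$ in a common $k^{2i}X$. The canonical maps $p_i\colon k^{2i}X\to L$ are equivariant and non-expansive, and $\Gamma$ acts freely on the vertices of $L$.

Every finite subgraph of $L$ is represented, with all its edges, in a single $k^{2i}X$. Distinct classes have distinct representatives, and classes in distinct orbits have representatives in distinct orbits. Therefore, $L$ has maximum degree at most $M$ and at most $M$ vertex orbits. In particular, it has finitely many edge orbits.

We show that $L$ is clique-Helly. A family of pairwise intersecting cliques of $L$ is finite, say $C_1,\dots,C_r$. We represent the subgraph induced by their union in some $k^{2i}X$ and extend the representatives of each $C_j$ to a clique $Q_j$. The $Q_j$ intersect pairwise, so they all belong to one vertex $z$ of $k^{2i+2}X$. For $x\in Q_j$, we have $Q_j\in z\cap s(x)$ by \eqref{Eq_Star}, and thus $z\simeq s(x)$. Hence, $p_{i+1}(z)\simeq y$ for all $y\in C_j$. Since $C_j$ is maximal, it contains $p_{i+1}(z)$, and this holds for every $j$.

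Next, we embed $L$. We choose vertices $y_j$ of $L$, one from each orbit, with representatives $x_j$ in a common $k^{2l}X$. For $n\geq l$, we define
\[
\iota_n\colon V(L)\to V(k^{2n}X),\qquad \gamma y_j\mapsto\gamma s^{n-l}(x_j).
\]
This map is well-defined and equivariant, and $p_n\circ\iota_n$ is the identity. For each edge $yy'$ of $L$, we have $\iota_n(y)\simeq\iota_n(y')$ for all large $n$. For each vertex $x$ of $X$, we have $\iota_n(p_0(x))=s^n(x)$ for all large $n$. Up to $\Gamma$, these are finitely many conditions, so one $n$ satisfies all of them. Then, $\iota_n$ is an isomorphism onto an induced subgraph $Y\supseteq s^n(X)$, and $\iota_n\circ p_n$ is a retraction onto $Y$.

By Theorem~\ref{Thm_SC}, the graph $k^{2n}X$ is triangularly simply connected. Hence, so is its retract $Y$, and Theorem~\ref{Thm_CCHO} shows that $Y$ is a Helly graph.
\end{proof}

\noindent If $G$ is finite and $k$-convergent, the graphs $k^nG$ have bounded order. By Lemma~\ref{Lem_Cover}, the theorem then applies to the universal cover of $G$ with $\Gamma=\pi_1(G)$. We combine it with the well-known fixed clique property of Helly graphs (see \cite{CCGHO}), whose short proof we include.

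\begin{lem}\label{Lem_Fixed}
For every automorphism $\gamma$ of finite order of a Helly graph, there is a vertex $y$ with $y\simeq\gamma y$.
\end{lem}
\begin{proof}
Let $A$ be a finite non-empty $\gamma$-invariant set of least diameter $D$. Suppose that $D\geq2$, and let $r=\lceil D/2\rceil<D$. The set $C=\bigcap_{a\in A}N_r[a]$ is finite, non-empty, and invariant. The balls $N_r[x]$ with $x\in A\cup C$ intersect pairwise. Their intersection is a non-empty invariant subset of $C$ of diameter at most $r$, a contradiction. Thus, $D\leq1$, and any $y\in A$ will do.
\end{proof}

\begin{cor}\label{Cor_Torsion}
Let $G$ be a finite graph.
\begin{enumerate}
\item If $G$ is $k$-convergent, $\pi_1(G)$ is torsion-free and acts freely and cocompactly on a Helly graph.
\item If $G$ is triangularly simply connected and has an involutory automorphism $\gamma$ with $d(x,\gamma x)\geq2$ for all $x$, then $G$ is $k$-divergent.
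\end{enumerate}
\end{cor}
\begin{proof}
In Theorem~\ref{Thm_Retract}, the group $\Gamma$ acts on $Y$ with displacement at least $2$, so it is torsion-free by Lemma~\ref{Lem_Fixed}. For the first claim, we apply this to the universal cover. If the graph in the second claim were $k$-convergent, we could apply it to $X=G$ and $\Gamma=\{1,\gamma\}$.
\end{proof}

\noindent The second statement covers every locally cyclic triangulation of the sphere with $\delta\geq4$ that has a simplicial involution without fixed points on the sphere.

\section{Torus and Klein Bottle}\label{Sect_Torus}

In this section, $G$ is a finite locally cyclic graph with $\delta\geq4$ and $\chi(G)=0$, and $X$ is its universal cover. Corollary~\ref{Cor_Torsion} does not help here, since $\Z^2$ acts freely and cocompactly on a Helly graph, namely the strong product of two infinite lines. We have to use that $X$ is planar.

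The group $\pi_1(G)$ has a subgroup $\Lambda$ of index at most $2$ such that $\K{X}/\Lambda$ is a torus. We identify $\K{X}$ with $\R^2$ by a homeomorphism under which $\Lambda$ becomes $\Z^2$, acting by translations. We write $\Lambda$ additively and denote the image of a vertex $x$ under $\tau\in\Lambda$ by $\tau x$.

\subsection{Tracks}

\begin{defi}
A \emph{track} in $k^nX$ is a walk $w\colon\Z\to V(k^nX)$ for which there are a \emph{period} $\ell\geq1$ and a $\tau\in\Lambda$ with $w(t+\ell)=\tau w(t)$ for all $t$. Its \emph{velocity} is $\tau/\ell\in\R^2$.
\end{defi}

\noindent Every walk of length $\ell\geq1$ from $x$ to $\tau x$ extends to a track of velocity $\tau/\ell$. Planarity enters only through the next lemma.

\begin{lem}\label{Lem_Cross}
Two tracks in $X$ with linearly independent velocities share a vertex.
\end{lem}
\begin{proof}
Let $u$ and $v$ be the velocities. Following the edges of the tracks gives curves $a,b\colon\R\to\R^2$ such that $a(t)-tu$ and $b(t)-tv$ are bounded. The map $(t,t')\mapsto a(t)-b(t')$ differs from a linear isomorphism by a bounded continuous map. By Brouwer's fixed point theorem, it has a zero. Since $X$ is embedded in the plane, walks with a common point have a common vertex.
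\end{proof}

\noindent Let $U$ be the convex hull of the velocities of all tracks in $X$. It is the unit ball of the so-called stable norm, and the following lemma is a graph version of Burago's estimate \cite{Bur}.

\begin{lem}\label{Lem_Norm}
The set $U$ is a polygon with rational corners and the unit ball of a norm $\|\cdot\|$. Each corner is the velocity of a track in $X$. For each vertex $o$ of $X$, there is an integer $c\geq0$ with
\[
\|\tau\|\leq d(o,\tau o)\leq\|\tau\|+c\qquad\text{for all }\tau\in\Lambda.
\]
\end{lem}
\begin{proof}
This is proven in Appendix~\ref{App_Proofs}.
\end{proof}

\subsection{Heights}

We fix a base vertex $o$ of $X$. Each side of $U$ lies on a line $\{\xi=1\}$ for a linear form $\xi$ with $|\xi|\leq\|\cdot\|$. The \emph{height} belonging to this side is the function
\[
h(x)=\inf_{\tau\in\Lambda}\bigl(d(x,\tau o)+\xi(\tau)\bigr)
\]
on $V(X)$. By Lemma~\ref{Lem_Norm}, we have $h(o)=0$. Thus, $h$ is finite, and it satisfies
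\begin{equation}\label{Eq_Height}
|h(x)-h(y)|\leq d(x,y)\qquad\text{and}\qquad h(\tau x)=h(x)+\xi(\tau).
\end{equation}
We extend $h$ recursively to all $k^nX$ by $h(Q)=\max_{x\in Q}h(x)-\frac12$. If \eqref{Eq_Height} holds on $k^nX$, each clique $Q$ of $k^nX$ satisfies
\begin{equation}\label{Eq_Half}
|h(Q)-h(x)|\leq\tfrac12\qquad\text{for all }x\in Q,
\end{equation}
and \eqref{Eq_Height} follows on $k^{n+1}X$. So, both statements hold for all $n$.

Along a track of velocity $u$ with $\xi(u)=1$, the height grows by $\ell$ within a period of $\ell$ steps. Hence, it grows by exactly $1$ in each step. Likewise, it drops by exactly $1$ in each step if $\xi(u)=-1$. This lets us move such tracks between the iterated clique graphs while keeping control of their heights.

\begin{lem}\label{Lem_Transport}
Let $u$ be a corner of $U$, and let $h_1,h_2$ be the heights belonging to the two sides through $u$.
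\begin{enumerate}
\item\label{up} If $w$ is a track of velocity $u$ in $X$, then $h_i(s^n(w(t)))=h_i(w(t))$ for all $n$, $i$, and $t$.
\item\label{down} If $W$ is a track of velocity $u$ in $k^nX$, there is a track $w$ of velocity $u$ in $X$ with $h_i(w(t))=h_i(W(t))+n/2$ for all $i$ and $t$.
\end{enumerate}
\end{lem}
\begin{proof}
In both parts, it suffices to carry out a single step at an arbitrary level.
\begin{enumerate}
\item Let $w$ be a track of velocity $u$ in $k^{2j}X$. We choose cliques $Q^{\pm}$ containing $w(t)$ and $w(t\pm1)$. By \eqref{Eq_Half}, we have $h_i(Q^\pm)=h_i(w(t))\pm\frac12$. Both cliques belong to $s(w(t))$, so \eqref{Eq_Half} gives $h_i(s(w(t)))=h_i(w(t))$. Moreover, $s\circ w$ is again a track of velocity $u$.
\item Let $W$ be a track of velocity $u$ and period $\ell$ in $k^{j+1}X$. We choose $w(t)\in W(t)\cap W(t+1)$ for $0\leq t<\ell$ and extend by $w(t+\ell)=(\ell u)w(t)$. Since $w(t-1)$ and $w(t)$ lie in the clique $W(t)$, this is a track of velocity $u$ in $k^jX$. From $h_i(W(t+1))=h_i(W(t))+1$ and \eqref{Eq_Half}, we obtain $h_i(w(t))=h_i(W(t))+\frac12$.\qedhere
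\end{enumerate}
\end{proof}

\noindent If $G$ is $k$-convergent, Theorem~\ref{Thm_Retract} provides a Helly graph $Y\subseteq k^{2n}X$ on which $\Lambda$ acts with finitely many vertex orbits. It contains $y_*=s^n(o)$, and since $s^n$ is equivariant and non-expansive,
\begin{equation}\label{Eq_Orbit}
d_Y(\tau y_*,\tau'y_*)\leq d_X(o,(\tau'-\tau)o)\qquad\text{for all }\tau,\tau'\in\Lambda.
\end{equation}
We use this notation in the next two proofs. As $U$ is centrally symmetric, it has either four sides or at least six.

\subsection{Case: At Least Six Sides}

The idea for this case comes from Nachbin's description of the norms whose balls have the Helly property \cite{Nac} and from Hoda's work on crystallographic Helly groups \cite{Hod}.

\begin{lem}\label{Lem_Six}
If $U$ has at least six sides, $G$ is $k$-divergent.
\end{lem}
\begin{proof}
Suppose that $G$ is $k$-convergent. We choose three pairwise non-parallel sides of $U$, with midpoints $z_i$, linear forms $\xi_i$, and heights $h_i$. There is a non-trivial relation $\sum_i\lambda_i\xi_i=0$. By \eqref{Eq_Height}, the function $\sum_i\lambda_ih_i$ is $\Lambda$-invariant and hence bounded on $Y$.

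Let $t\in\Z^3$ be arbitrary. For a large integer $R$ with $Rz_1,Rz_2,Rz_3\in\Lambda$, we consider the six balls of $Y$ with centres $(\pm Rz_i)y_*$ and radii $R\mp t_i+c$. By \eqref{Eq_Orbit} and Lemma~\ref{Lem_Norm}, the two centres with index $i$ have distance at most $2R+c$, so their balls intersect. For $i\neq j$, the points $z_i$ and $\pm z_j$ are midpoints of different sides, and thus $\|z_i\pm z_j\|<2$. Therefore, balls with different indices intersect as well once $R$ is large enough.

Let $y$ be a common vertex of the six balls. The centres with index $i$ have heights $h_i(y_*)\pm R$, so \eqref{Eq_Height} yields
\[
t_i-c\leq h_i(y)-h_i(y_*)\leq t_i+c\qquad\text{for }i=1,2,3.
\]
Since $t$ was arbitrary, $\sum_i\lambda_ih_i$ is unbounded on $Y$, a contradiction.
\end{proof}

\subsection{Case: Four Sides}

In this case, the large-scale geometry of $X$ is that of a Helly graph, and the obstruction is one of parity.

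\begin{lem}\label{Lem_Four}
If $U$ has four sides, $G$ is $k$-divergent.
\end{lem}
\begin{proof}
Let $\pm u,\pm v$ be the corners of $U$. We change the linear coordinates of $\R^2$ such that $u=(1,1)$ and $v=(1,-1)$. Then, $\|\cdot\|$ is the maximum norm, and the linear forms of the two sides through $u$ are the two coordinates.

Let $a$ and $b$ be tracks in $X$ with velocities $u$ and $v$ and a common period $\ell$. By Lemma~\ref{Lem_Cross}, we may assume $a(0)=b(0)$, and we take this vertex as the base vertex $o$. Let $F=(h_1,h_2)$ be the pair of heights belonging to the two coordinates. Then,
\[
F(\tau x)=F(x)+\tau\qquad\text{and}\qquad F(b(t))=(t,-t)\quad\text{for }t\in\Z.
\]
In particular, $h_1-h_2$ is an even integer at every vertex of $b$. For $\tau=i\ell u+j\ell v$ with $i,j\in\Z$, following $a$ and then a translate of $b$ shows
\begin{equation}\label{Eq_Exact}
d(o,\tau o)\leq\ell(|i|+|j|)=\|\tau\|.
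\end{equation}

Suppose that $G$ is $k$-convergent. By Lemma~\ref{Lem_Transport}(\ref{up}), applied to $a$, we have $F(y_*)=(0,0)$. Let $M$ be the number of $\Lambda$-orbits of vertices of $Y$, and let $R\geq2M+1$ be a multiple of $2\ell$. The four points $q=(\pm R,0),(0,\pm R)$ lie in $\Z\ell u+\Z\ell v$. By \eqref{Eq_Orbit} and \eqref{Eq_Exact}, the map $f(q)=qy_*$ on these points satisfies
\begin{equation}\label{Eq_Lip}
d_Y(f(q),f(q'))\leq\|q-q'\|.
\end{equation}
We extend $f$ to the points $q_t=(t+1,t)$ for $t=0,\dots,M$, one at a time, preserving \eqref{Eq_Lip}. This is possible because the balls with centres $f(q)$ and integer radii $\|q-q_t\|$, taken over the points $q$ treated so far, intersect pairwise, and $Y$ is a Helly graph.

Let $y_t=f(q_t)$. The distances from $q_t$ to $(\pm R,0)$ are $R\mp(t+1)$, and those to $(0,\pm R)$ are $R\mp t$. We have $F(f(q))=q$ at these four points, so \eqref{Eq_Height} and \eqref{Eq_Lip} force
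\[
F(y_t)=(t+1,t).
\]
By \eqref{Eq_Lip}, the sequence $y_0,\dots,y_M$ is a walk. Two of its terms lie in the same orbit, say $y_j=\tau y_i$ with $i<j$. Applying $F$ gives $\tau=(j-i)u$. Thus, $y_i,\dots,y_j$ extends to a track of velocity $u$ in $k^{2n}X$ along which $h_1-h_2=1$.

By Lemma~\ref{Lem_Transport}(\ref{down}), there is also a track of velocity $u$ in $X$ along which $h_1-h_2=1$. It shares no vertex with $b$, contradicting Lemma~\ref{Lem_Cross}.
\end{proof}

\begin{cor}[Main result]
Every finite locally cyclic graph $G$ with $\delta\geq4$ and $\chi(G)\in\{0,1\}$ is $k$-divergent.
\end{cor}
\begin{proof}
For $\chi(G)=0$, this follows from Lemmas~\ref{Lem_Six} and~\ref{Lem_Four}. For $\chi(G)=1$, the surface is the projective plane. Then, $\pi_1(G)$ has order $2$, and Corollary~\ref{Cor_Torsion} applies.
\end{proof}

\section{The graph $D_n$}\label{Sect_Bodies}

We turn to locally $6$-large graphs. For vertices $x$ and $a$, let $P(x,a)$ be the set of neighbours of $x$ that are closer to $a$ than $x$ is. A graph is \emph{weakly bridged} if all its balls are convex and it satisfies the \emph{triangle condition}: whenever $x$ and $y$ are adjacent with $d(x,a)=d(y,a)$, the sets $P(x,a)$ and $P(y,a)$ intersect. By the convexity of balls, each $P(x,a)$ is then a complete set. Convex subgraphs of weakly bridged graphs are weakly bridged.

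\begin{theo}[{\cite{Che00}, see also \cite[Theorem~3.1]{CO}}]\label{Thm_Bridged}
Every triangularly simply connected locally $6$-large graph is weakly bridged.
\end{theo}

\noindent In this section and the next, $X$ is a weakly bridged graph. For a finite non-empty vertex set $A$, we write $e_A(x)=\max_{a\in A}d(x,a)$. The following graph takes the role of the geometric clique graph of \cite{BL}. Its vertices are analogues of the diametrically complete sets of convex geometry.

\begin{defi}
An \emph{$n$-body} is an inclusion-maximal subset of $V(X)$ of diameter at most $n$. The graph $D_n=D_n(X)$ has the $n$-bodies as vertices, and distinct $n$-bodies $A$ and $A'$ are adjacent if $\diam(A\cup A')\leq n+1$.
\end{defi}

\noindent We have $D_0\cong X$. Every set of diameter at most $n$ lies in an $n$-body. An $n$-body $A$ equals $\{x\mid e_A(x)\leq n\}$, so it is convex.

\subsection{Properties of Bodies}

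\begin{lem}\label{Lem_Nested}
Let $K$ be a complete set, and let $A\neq\emptyset$ have diameter at most $r$. If $K$ meets $N_r[a]$ for each $a\in A$, some $y\in K$ satisfies $e_A(y)\leq r$.
\end{lem}
\begin{proof}
It suffices to show that the sets $K_a=K\cap N_r[a]$ form a chain. Suppose that $y\in K_a\setminus K_{a'}$ and $y'\in K_{a'}\setminus K_a$. Then, $y'\in I(y,a')$. The convex ball $N_r[a]$ contains $y$ and $a'$, and hence also $y'$, a contradiction.
\end{proof}

\begin{lem}\label{Lem_Step}
Let $C$ be convex, and let $\emptyset\neq A\subseteq C$ have diameter at most $n$. For each $b\in N[C]$ with $e_A(b)\leq n+1$, there is a $y\in C\cap N[b]$ with $e_A(y)\leq n$.
\end{lem}
\begin{proof}
First, let $b\notin C$. The set $K=C\cap N[b]$ is non-empty, and it is complete since $C$ is convex. Let $a\in A$ and $y\in K$. As $b\notin I(y,a)$, we have $d(y,a)\leq d(b,a)\leq n+1$. If $d(y,a)=n+1$, the triangle condition gives a vertex in $P(y,a)\cap P(b,a)$, which lies in $I(y,a)\subseteq C$ and thus in $K$. In any case, $K$ meets $N_n[a]$, and Lemma~\ref{Lem_Nested} applies.

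Now, let $b\in C$. If $e_A(b)\leq n$, we take $y=b$. Otherwise, we choose $a\in A$ with $d(b,a)=n+1$. The convex set $C\cap N_n[a]$ contains $A$ and $P(b,a)$ but not $b$, so the first case applies to it.
\end{proof}

\noindent For $C=V(X)$, the lemma shows that every $n$-body $A$ satisfies
\begin{equation}\label{Eq_Nbhd}
N[A]=\{x\mid e_A(x)\leq n+1\}.
\end{equation}
For fixed $n$, the \emph{core} of a finite non-empty set $S$ is the convex set $S^\circ=\{x\mid e_S(x)\leq n+1\}$. The core of a union of $(n+1)$-bodies is their intersection.

\begin{lem}\label{Lem_Core}
If $S\subseteq N[S^\circ]$, each vertex of $S^\circ$ lies in an $n$-body contained in $S^\circ$. In particular, each $(n+1)$-body is the union of the $n$-bodies it contains.
\end{lem}
\begin{proof}
We extend the given vertex to a maximal subset $A\subseteq S^\circ$ of diameter at most $n$. Each $b\in S$ satisfies $e_A(b)\leq n+1$. By Lemma~\ref{Lem_Step} with $C=S^\circ$ and the maximality of $A$, we obtain $S\subseteq N[A]$. Thus, any vertex $x$ of $X$ with $e_A(x)\leq n$ lies in $S^\circ$, and hence in $A$. So, $A$ is an $n$-body. The last claim follows since an $(n+1)$-body is its own core.
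\end{proof}

\begin{lem}\label{Lem_Intersect}
Two $(n+1)$-bodies $B$ and $B'$ contain a common $n$-body if and only if $\diam(B\cup B')\leq n+2$.
\end{lem}
\begin{proof}
If $A\subseteq B\cap B'$ is an $n$-body, \eqref{Eq_Nbhd} gives $B\subseteq N[A]\subseteq N[B']$, which implies the bound.

Conversely, let $\diam(B\cup B')\leq n+2$. By Lemma~\ref{Lem_Core} and symmetry, it suffices to show that each $b\in B\setminus B'$ has a neighbour in $B\cap B'$. Applying \eqref{Eq_Nbhd} to the $(n+1)$-body $B'$ gives $B\subseteq N[B']$. Hence, $K=B'\cap N[b]$ is non-empty, and it is complete since $B'$ is convex.

We claim that $K$ meets $N_{n+1}[x]$ for each $x\in B$. We choose $x'\in B'\cap N[x]$ and $y\in K$. If $d(y,x)>n+1$, then $b\in I(y,x)\subseteq N_{n+1}[x']$. In this case, Lemma~\ref{Lem_Step} with $C=B'$ and $A=\{x'\}$ gives a vertex of $K$ within distance $n$ of $x'$, and thus within distance $n+1$ of $x$. This proves the claim. By Lemma~\ref{Lem_Nested}, some $y\in K$ satisfies $e_B(y)\leq n+1$, which means $y\in B\cap B'$.
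\end{proof}

\subsection{Cliques of $D_n$}

\begin{theo}\label{Thm_Structure}
The map $B\mapsto Q(B)=\{A\in V(D_n)\mid A\subseteq B\}$ is an isomorphism $D_{n+1}\to kD_n$. Hence, $k^nX\cong D_n$ for all $n\geq0$. Moreover, any two $n$-bodies $A$ and $A'$ satisfy
\begin{equation}\label{Eq_Rough}
|d_{D_n}(A,A')-d_X(x,x')|\leq n\qquad\text{for all }x\in A,\ x'\in A'.
\end{equation}
\end{theo}
\begin{proof}
Each $Q(B)$ is a complete set of $D_n$. Conversely, the union of the members of a complete set has diameter at most $n+1$, so this complete set lies in some $Q(B)$. By Lemma~\ref{Lem_Core}, the inclusion $Q(B)\subseteq Q(B')$ implies $B\subseteq B'$ and thus $B=B'$. Therefore, $Q$ is a bijection onto the cliques of $D_n$, and it is an isomorphism by Lemma~\ref{Lem_Intersect}.

In any graph $H$, the distance of two cliques in $kH$ differs by at most $1$ from the distance in $H$ of any two vertices chosen from them. Together with Lemma~\ref{Lem_Core}, this gives \eqref{Eq_Rough} by induction on $n$.
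\end{proof}

\section{Dynamics of $D_n$}\label{Sect_Dynamics}

Three vertices form a \emph{metric triangle} if $I(a,b)\cap I(a,c)=\{a\}$ for each way of naming them $a,b,c$. Any vertices $x_1,x_2,x_3$ have a \emph{quasi-median}, that is, a metric triangle $x_1',x_2',x_3'$ with
\[
d(x_i,x_j)=d(x_i,x_i')+d(x_i',x_j')+d(x_j',x_j)\qquad\text{for }i\neq j.
\]
Weakly bridged graphs are weakly modular, so a theorem of Chepoi \cite{Che89} applies: in a metric triangle $a,b,c$, all vertices of $I(b,c)$ have the same distance from $a$. In particular, the three sides have the same length, the \emph{size} of the triangle. For these facts, see also \cite[Chapter~2]{CCHO}.

Let $\mu\leq\infty$ be the supremum of the sizes of metric triangles in $X$, and let
\[
\varepsilon(x;a,b)=d(x,a)+d(x,b)-d(a,b).
\]
If $x',a',b'$ is a quasi-median of $x,a,b$ of size $m$, then $\varepsilon(x;a,b)=2d(x,x')+m$. Since $a'\in I(a,b)$ and $x'\in I(x,a)\cap I(x,b)$, we obtain
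\begin{gather}
d(x,I(a,b))\leq\varepsilon(x;a,b),\label{Eq_Near}\\
P(x,a)\cap P(x,b)\neq\emptyset\quad\text{whenever }\varepsilon(x;a,b)>\mu.\label{Eq_Common}
\end{gather}
Statements like the next one are known, compare \cite[Chapter~9]{CCHO} and \cite{Prz}.

\begin{lem}\label{Lem_Triangles}
If $\mu\geq m$, then $\Delta_m$ embeds isometrically into $X$. If $\mu<\infty$, then $X$ is hyperbolic.
\end{lem}
\begin{proof}
This is proven in Appendix~\ref{App_Proofs}.
\end{proof}

\subsection{Case: Bounded Triangles}

\begin{lem}\label{Lem_CliqueHelly}
If $n\geq\mu+2$, then $D_n$ is clique-Helly.
\end{lem}
\begin{proof}
Let the cliques $Q(B_i)$ of $D_n$ intersect pairwise. By Lemma~\ref{Lem_Intersect}, the set $S=\bigcup_iB_i$ has diameter at most $n+2$. We need an $n$-body in $S^\circ=\bigcap_iB_i$. By Lemma~\ref{Lem_Core}, it suffices to show that each $b\in S$ lies in $N[S^\circ]$.

Let $T=\{a\in S\mid d(b,a)\geq n+1\}$. If $T$ is empty, $b\in S^\circ$. Otherwise, we fix $a_0\in T$ and set $K_a=P(b,a_0)\cap P(b,a)$ for $a\in T$. These sets are non-empty by \eqref{Eq_Common}, as $\varepsilon(b;a_0,a)\geq n>\mu$.

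We claim that they form a chain. Suppose that $x\in K_a\setminus K_{a'}$ and $x'\in K_{a'}\setminus K_a$. These two vertices are adjacent, and $d(x',a')<d(b,a')\leq d(x,a')$, so $x'\in P(x,a')$. Furthermore,
\[
\varepsilon(x;a,a')\geq n+(n+1)-(n+2)>\mu,
\]
so there is a $z\in P(x,a)\cap P(x,a')$. Since $P(x,a')$ is complete, $z\simeq x'$. Hence, $d(x',a)\leq d(z,a)+1=d(x,a)<d(b,a)$, contradicting $x'\notin K_a$.

Thus, some neighbour $y$ of $b$ lies in $P(b,a)$ for all $a\in T$. It has distance at most $n+1$ from the vertices of $T$ and from those of $S\setminus T$, so $y\in S^\circ$.
\end{proof}

\noindent Infinite clique-Helly graphs can be $k$-divergent \cite{LW25}. The next lemma excludes this under a local condition.

\begin{lem}\label{Lem_NoDomination}
If all open neighbourhoods of $X$ have girth at least $6$ and minimum degree at least $2$, the closed neighbourhoods of distinct vertices of $D_n$ are incomparable.
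\end{lem}
\begin{proof}
Only adjacent $n$-bodies $A$ and $A'$ need to be considered. There are $a\in A$ and $a'\in A'$ with $d(a,a')=n+1$. The complete set $P=P(a,a')$ is a vertex or an edge of $N(a)$. By the degree condition, $N(a)$ contains a path $pqx$ with $p\in P$, $q\notin P$, and $x\neq p$. By the girth condition, $x$ neither lies in $P$ nor has a neighbour in $P$. Hence, the triangle condition implies $d(x,a')=n+2$.

The set $A\cup\{x\}$ lies in an $(n+1)$-body. By Lemma~\ref{Lem_Core}, the latter contains an $n$-body $A''$ through $x$. Then, $A''\simeq A$ but $A''\not\simeq A'$.
\end{proof}

\subsection{Case: Unbounded Triangles}

Like Limbach and Winter \cite{LW24}, we distinguish infinite graphs by an invariant that is finite for each iterate but unbounded. They use the vertices of degree $26$, whereas our invariant is metric. A \emph{square of size $r$} in a graph $H$ consists of four cyclically ordered vertices such that consecutive ones have distance at most $r$ and opposite ones have distance at least $2r$. Let $\operatorname{sq}(H)$ be the supremum of the sizes of squares in $H$.

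\begin{lem}\label{Lem_SquareUpper}
We have $\operatorname{sq}(D_n)\leq5n$.
\end{lem}
\begin{proof}
Let $A_1,\dots,A_4$ be a square of size $r$, and choose $x_i\in A_i$. By \eqref{Eq_Rough}, consecutive $x_i$ have distance at most $r+n$, and opposite ones have distance at least $2r-n$. By \eqref{Eq_Near}, the vertex $x_1$ lies within distance $3n$ of $I(x_2,x_4)$. This interval is contained in the convex ball $N_{r+n}[x_3]$. Thus, $2r-n\leq d(x_1,x_3)\leq r+4n$.
\end{proof}

\begin{lem}\label{Lem_SquareLower}
If $\Delta_{6r}$ embeds isometrically into $X$, then $\operatorname{sq}(D_{2r})\geq r$.
\end{lem}
\begin{proof}
Let $H$ be the ball of radius $2r$ around the origin of $\Hex_0$. It is weakly bridged, and its translate by $(2r,2r,2r)$ lies in $\Delta_{6r}$. So, we may regard $H$ as an isometric subgraph of $X$.

We construct non-expansive maps $\varphi_n\colon D_n(H)\to D_n(X)$ with $A\subseteq\varphi_n(A)$, starting with the inclusion $\varphi_0$. For an $(n+1)$-body $B$ of $H$, the union of the $\varphi_n(A)$ with $A\in Q(B)$ contains $B$ and has diameter at most $n+1$. Let $\varphi_{n+1}(B)$ be an $(n+1)$-body of $X$ containing this union. By Lemma~\ref{Lem_Intersect}, applied in $H$ and in $X$, the map $\varphi_{n+1}$ is non-expansive.

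For $p=(p_1,p_2,0)\in\Z^3$ with $|p_1|+|p_2|\leq r$, let
\[
A_p=\{x\in V(\Hex_0)\mid |x_i-p_i|\leq r\text{ for }i=1,2,3\}\subseteq V(H).
\]
Since $|p_1+p_2|\leq r$, each coordinate $x_i$ takes both values $p_i\pm r$ on $A_p$. Hence, $A_p$ is a $2r$-body of $H$. Moreover, $A_p\simeq A_{p'}$ whenever $\max_i|p_i-p_i'|\leq1$.

We consider the bodies $\varphi_{2r}(A_p)$ for $p=(r,0,0),(0,r,0),(-r,0,0),(0,-r,0)$. Consecutive ones have distance at most $r$ in $D_{2r}(X)$. Opposite ones contain vertices at distance $4r$ in $X$, so their distance is at least $2r$ by \eqref{Eq_Rough}.
\end{proof}

\begin{proof}[Proof of the Main Theorem for Locally $6$-Large Graphs]
The universal cover $X$ is weakly bridged by Theorem~\ref{Thm_Bridged}. By Theorem~\ref{Thm_Structure}, the universal cover of $k^nG$ is $k^nX\cong D_n$.
\begin{enumerate}
\item If $G$ were $k$-convergent, the graphs $k^nG$, and hence the graphs $D_n$, would fall into finitely many isomorphism classes. But by Lemmas~\ref{Lem_SquareUpper} and~\ref{Lem_SquareLower}, the numbers $\operatorname{sq}(D_n)$ are finite and unbounded.
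\item By Lemma~\ref{Lem_Triangles}, we have $\mu\leq m-1$. For $n\geq m+1$, the graph $k^nX$ is thus clique-Helly by Lemma~\ref{Lem_CliqueHelly}. Pairwise intersecting cliques of $k^nG$ form a complete set of $k^{n+1}G$, which lifts to a complete set of $k^{n+1}X$. A common vertex of the lifted cliques projects to a common vertex of the given ones. So, $k^nG$ is clique-Helly. For finite $G$, Theorem~\ref{Thm_Esc} gives convergence. Under the condition on the neighbourhoods, the conclusion of Lemma~\ref{Lem_NoDomination} passes from $k^nX$ to $k^nG$, and Theorem~\ref{Thm_Esc} gives $k^{n+2}G\cong k^nG$.
\item In the situation of the first statement, $X$ is not hyperbolic, because the midpoint of a side of $\Delta_{2r}$ has distance $r$ from the other two sides. In the situation of the second, $X$ is hyperbolic by Lemma~\ref{Lem_Triangles}. For finite $G$, the group $\pi_1(G)$ is quasi-isometric to $X$, so it is hyperbolic if and only if $X$ is \cite[I.8.19 and III.H.1.9]{BH}.\qedhere
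\end{enumerate}
\end{proof}

\noindent For graphs whose neighbourhoods have girth at least $6$ and minimum degree at least $2$, convergence therefore depends only on the universal cover. This answers \cite[Question~1.4]{LW25} affirmatively.

\section{Further Research}

The divergence conjecture remains open for the sphere. Our arguments derive their contradiction from a group acting on the Helly graph $Y$, and a general triangulation of the sphere supplies no such group.

For $\chi<0$, both behaviours occur, and we have no classification once vertices of degree $4$ or $5$ are allowed. Theorem~\ref{Thm_Retract} gives a necessary condition for convergence: some iterated clique graph has a clique-Helly retract whose inclusion is an isomorphism on fundamental groups. We do not know whether this condition is also sufficient for locally cyclic graphs with $\chi<0$.

\appendix

\section{Definitions}\label{App_Def}

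We write $x\simeq y$ if two vertices are equal or adjacent. A vertex set is \emph{complete} if $x\simeq y$ for all its elements. A \emph{walk} is a sequence of vertices with $x_i\simeq x_{i+1}$, and its length is the number of steps, including stationary ones. A vertex map is \emph{non-expansive} if it preserves $\simeq$. A \emph{retraction} onto an induced subgraph is a non-expansive map onto this subgraph that fixes it pointwise.

The graph distance is $d$, and an embedding is \emph{isometric} if it preserves $d$. Diameters of vertex sets are measured in the ambient graph. The \emph{ball} of integer radius $r\geq0$ around $x$ is $N_r[x]=\{y\mid d(x,y)\leq r\}$. We set $N[x]=N_1[x]$ and $N[S]=\bigcup_{x\in S}N[x]$. The \emph{open neighbourhood} $N(x)$ is the subgraph induced by the neighbours of $x$; it need not be connected.

The \emph{interval} $I(x,y)$ consists of the vertices on shortest paths from $x$ to $y$. A vertex set is \emph{convex} if it contains the interval between any two of its elements. A graph is \emph{hyperbolic} if, for some constant, each side of each triangle of shortest paths lies within that constant of the union of the other two sides. A finitely generated group is hyperbolic if its Cayley graph is.

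\section{Proofs of Auxiliary Lemmas}\label{App_Proofs}

\begin{proof}[Proof of Lemma~\ref{Lem_Cover}]
Suppose that $d(Q,\gamma Q)<r$ in $kX$. Then, there is a walk $Q=Q_0,\dots,Q_{r-1}=\gamma Q$. We choose $x_i\in Q_{i-1}\cap Q_i$. Since $x_{r-1}$ and $\gamma x_1$ both lie in $\gamma Q$, the sequence $x_1,\dots,x_{r-1},\gamma x_1$ is a walk of length $r-1$. Hence, $\gamma=1$.

For $r\geq4$, complete sets of $X/\Gamma$ lift uniquely up to $\Gamma$, so the cliques of $X/\Gamma$ correspond to the orbits of cliques of $X$. The images of $Q$ and $Q'$ intersect if and only if $Q\cap\gamma Q'\neq\emptyset$ for some $\gamma$. This gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem_Norm}]
Let $w$ be a track in $X$ with $w(t+\ell)=\tau w(t)$. If $\ell$ exceeds the number of $\Lambda$-orbits of vertices, we have $w(j)=\tau'w(i)$ for some $0\leq i<j<\ell$ and $\tau'\in\Lambda$. The segments from $i$ to $j$ and from $j$ to $i+\ell$ extend to tracks of smaller period, and $\tau/\ell$ is a convex combination of their velocities. There are only finitely many velocities of tracks of bounded period. Thus, $U$ is the convex hull of finitely many velocities, which are rational points.

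Reversing tracks shows $U=-U$. For $\tau\neq0$, a shortest path from $o$ to $\tau o$ shows $\tau/d(o,\tau o)\in U$. Hence, $U$ is the unit ball of a norm, and $\|\tau\|\leq d(o,\tau o)$.

For the upper bound, we note that $\tau\mapsto d(o,\tau o)$ is subadditive. For each corner $u$, we fix a track $w_u$ of velocity $u$ and period $\ell_u$. Then, $d(o,(i\ell_uu)o)\leq i\ell_u+2d(o,w_u(0))$ for all integers $i\geq0$. Any $\tau\in\Lambda$ has the form $\alpha u+\beta v$ with consecutive corners $u,v$ and $\alpha,\beta\geq0$, where $\alpha+\beta=\|\tau\|$. Rounding $\alpha$ and $\beta$ down to multiples of $\ell_u$ and $\ell_v$ gives
\[
\tau=i\ell_uu+j\ell_vv+\tau'\quad\text{with}\quad i\ell_u+j\ell_v\leq\|\tau\|,\quad\tau'\in\Lambda,\quad\|\tau'\|\leq\ell_u+\ell_v.
\]
Only finitely many $\tau'$ occur, so subadditivity yields the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem_Triangles}]
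Since $\Delta_m$ embeds isometrically into $\Delta_{m+1}$, we may assume that there is a metric triangle $a_1,a_2,a_3$ of size exactly $m$. We construct walks $v_{j,0},\dots,v_{j,j}$ at distance $j$ from $a_1$, for $j=m,\dots,0$. For $j=m$, we take a shortest path from $a_2$ to $a_3$, which has the required distance by Chepoi's theorem. Given the walk for $j\geq1$, we choose
\[
v_{j-1,i}\in P(v_{j,i},a_1)\cap P(v_{j,i+1},a_1),
\]
using the triangle condition if $v_{j,i}\neq v_{j,i+1}$. The vertices $v_{j-1,i}$ and $v_{j-1,i+1}$ lie in the complete set $P(v_{j,i+1},a_1)$, so we obtain a walk again.

The map $\varphi(x)=v_{x_2+x_3,\,x_3}$ from $\Delta_m$ to $X$ is non-expansive and sends the corners to $a_1,a_2,a_3$. Hence, it sends the sides to shortest paths. A vertex $x$ of $\Delta_m$ has distance $m-x_i$ from the $i$-th corner and distance $x_i$ from the opposite side. By Chepoi's theorem, the image of that side has distance $m$ from $a_i$. Therefore, $d(a_i,\varphi(x))=m-x_i$. This gives $d(\varphi(x),\varphi(y))\geq\max_i|x_i-y_i|$, so $\varphi$ is isometric.

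Now, let $\mu<\infty$, and let $x,y\in I(a,b)$ have the same distance from $a$. By the convexity of balls around $b$, no vertex of $P(x,y)$ is farther from $b$ than $x$ is. Thus, $P(x,y)\cap P(x,a)=\emptyset$, and \eqref{Eq_Common} gives $d(x,y)=\varepsilon(x;y,a)\leq\mu$. Consequently, $I(a,b)$ lies within distance $\mu$ of every shortest path from $a$ to $b$.

Finally, let $a',b',c'$ be a quasi-median of $a,b,c$. A shortest path from $a$ to $b$ through $a'$ and $b'$ lies within distance $\mu$ of $I(a,c)\cup I(b,c)$. Hence, in any triangle of shortest paths with corners $a,b,c$, the side from $a$ to $b$ lies within distance $3\mu$ of the other two.
\end{proof}

\end{document}
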